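# The bimodule Radford theorem by testing on projectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchs, Schaumann and Schweigert proved that the Nakayama functors of a finite bimodule category are bimodule functors up to double duals. We give a proof that involves no manipulation of ends or coends. The structure isomorphism is read off from a chain of Hom spaces at a projective object, and coherence takes two one-line computations. The single elementary lemma we need also gives their categorical Eilenberg–Watts theorem.

## 1. Introduction

Let $k$ be any field. A *finite category* is a $k$-linear category equivalent to $A\text{-mod}$, the finite-dimensional modules over a finite-dimensional algebra $A$. Its opposite is again finite, by the vector space duality $(-)^*$. Functors between finite categories are linear. As in [FSS], duals in a rigid monoidal category have evaluations $c^\vee\otimes c\to\mathbf 1$ and $c\otimes{}^\vee c\to\mathbf 1$.

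The Nakayama functors of a finite category $\mathcal M$ are
$$
N^r(m)=\int^{x\in\mathcal M}\operatorname{Hom}(m,x)^*\otimes x,
\qquad
N^l(m)=\int_{x\in\mathcal M}\operatorname{Hom}(x,m)\otimes x .
$$
Passing to $\mathcal M^{\rm op}$ exchanges ends with coends, and $W\otimes x$ with $W^*\otimes x$ for a vector space $W$. Thus $N^l$ is the functor $N^r$ of $\mathcal M^{\rm op}$.

**Theorem 1** (bimodule Radford theorem, [FSS, Theorems 4.4 and 4.5]). *Let $\mathcal A,\mathcal B$ be finite tensor categories and $\mathcal M$ a finite $\mathcal A$-$\mathcal B$-bimodule category. The functors $N^l$ and $N^r$ exist, and there are canonical natural isomorphisms*
$$
N^l(a.m.b)\cong a^{\vee\vee}.N^l(m).{}^{\vee\vee}b,
\qquad
N^r(a.m.b)\cong{}^{\vee\vee}a.N^r(m).b^{\vee\vee}.
$$
*They are coherent: they make $N^l$ and $N^r$ bimodule functors from $\mathcal M$ to $\mathcal M$ with the correspondingly twisted actions.*

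This generalizes Radford's $S^4$ formula [R] and its categorical form, due to Etingof, Nikshych and Ostrik [ENO].

### Earlier proofs

The substance of the theorem is a coherent isomorphism $G''N^r\cong N^rG$ for adjoint functors $G\dashv G'\dashv G''$ with $G''$ exact. In [FSS] it is derived from generalized Yoneda lemmas, a Peter–Weyl theorem, the Eilenberg–Watts equivalences for Deligne products, and a lemma that moves adjoints across (co)ends.

The shortest later proof I know is the one in Shimizu [Sh2, §3.1]; see also Shibata–Shimizu [SS2] for the locally finite case. It takes the existence of the coends from [FSS] and commutes $G''$ with the coend and with tensoring by vector spaces. It then changes the integration variable by a lemma of Bruguières and Virelizier [BV]. Coherence has to be traced through these isomorphisms of coends.

### What is new

The theorems here are known; the contribution is the proof. For $p$ projective, Theorem 1 comes from the chain
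$$
\operatorname{Hom}(p,{}^{\vee\vee}a.N^rm)
\cong\operatorname{Hom}({}^\vee a.p,N^rm)
\cong\operatorname{Hom}(m,{}^\vee a.p)^*
\cong\operatorname{Hom}(a.m,p)^*
\cong\operatorname{Hom}(p,N^r(a.m)).
$$
The argument needs no change of variables in a coend, no preservation of coends, no Deligne product and no Eilenberg–Watts theorem. A coend appears only once, when we show that $N^r$ exists. Existence and coherence are both proved in full, and $\mathcal M$ is not assumed to be an exact module category.

The ingredients have a history. The duality $\operatorname{Hom}(p,N^rm)\cong\operatorname{Hom}(m,p)^*$ is classical and is recorded in [SW, Proposition 2.1]. Schweigert–Woike [SW, §3] and Shibata–Shimizu [SS1] take the module structure of $N^r$ from [FSS] and prove that it is compatible with traces on projectives. A special case of the chain above occurs in that verification in [SW]. We reverse the order and use the compatibility to *construct* the module structure.

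The model for this is the standard proof that Serre functors commute with equivalences [H, Lemma 1.30]. A version with inner Homs is used in [FSS, §4.4] for relative Serre functors, but those exist only for exact module categories.

Sections 2–4 prove Theorem 1. Section 5 recovers the Eilenberg–Watts theorem of [FSS] and the $S^4$ formula.

## 2. Evaluation at the regular module

Let $\mathcal M=A\text{-mod}$. For an element $\xi$ of a module $x$, let $r_\xi\colon A\to x$ be the map $a\mapsto a\xi$. Let $V\colon\mathcal M^{\rm op}\to\mathrm{vect}$ be any linear functor. Since $r_\xi r_a=r_{a\xi}$, the rule $a\cdot v=V(r_a)v$ makes $V(A)$ a left $A$-module, and we have maps
$$
\eta_x\colon V(x)\to\operatorname{Hom}_A(x,V(A)),\qquad \eta_x(v)(\xi)=V(r_\xi)v .
$$
They are natural in $V$. They are natural in $x$ because $u\,r_\xi=r_{u(\xi)}$ for every module map $u$.

**Lemma 2.**

(a) *$\eta_p$ is bijective for every projective $p$.*

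(b) *Every natural transformation $\theta\colon V\to\operatorname{Hom}_A(-,n)$ has the form $\theta_x(v)=f\circ\eta_x(v)$ for a unique module map $f\colon V(A)\to n$. The same holds if $\theta$ is given only on the full subcategory of projectives.*

*Proof.* (a) The map $\eta_A$ is inverse to evaluation at $1$, and $p$ is a direct summand of some $A^d$.

(b) Taking $x=A$ and evaluating at $1$ forces $f(v)=\theta_A(v)(1)$. With this $f$, naturality along $r_\xi$ gives
$$
\theta_x(v)(\xi)=\theta_A\big(V(r_\xi)v\big)(1)=f\big(\eta_x(v)(\xi)\big).
$$
For $x=A$ and $\xi=a$ this reads $a f(v)=f(a\cdot v)$, so $f$ is a module map. ∎

For $V=\operatorname{Hom}(-,n')$ we have $V(A)=n'$, and (b) is the Yoneda lemma on projectives:

> **(Y)** Maps $\operatorname{Hom}(p,n')\to\operatorname{Hom}(p,n)$ that are natural in projective $p$ come from a unique morphism $n'\to n$.

Now take $V=\operatorname{Hom}(m,-)^*$. A dinatural family $V(x)\otimes x\to n$ is the same thing as a natural transformation $V\to\operatorname{Hom}(-,n)$. So (b) says that the coend $N^r(m)$ exists and equals $\operatorname{Hom}_A(m,A)^*$. Write $N=N^r$. By (a), the universal family gives:

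> **(D)** $\operatorname{Hom}(p,Nm)\cong\operatorname{Hom}(m,p)^*$, naturally in $m\in\mathcal M$ and in projective $p$.

Neither (Y) nor the isomorphism in (D) depends on the choice of $A$. These two facts are all that the proof of Theorem 1 uses about finite categories.

We write (D) as a perfect pairing $\langle f,g\rangle$ between morphisms $f\colon p\to Nm$ and $g\colon m\to p$. Its naturality reads
$$
\langle N(u)f,\,g\rangle=\langle f,\,gu\rangle,\qquad
\langle fv,\,g\rangle=\langle f,\,vg\rangle, \tag{1}
$$
where $u$ is any morphism and $v$ is a morphism between projectives. By (Y), a morphism $s\colon n\to Nm$ is determined by the scalars $\langle sf,g\rangle$, for $p$ projective, $f\colon p\to n$ and $g\colon m\to p$.

## 3. Double adjoints

By a *triple* we mean a functor $G$ between finite categories, together with adjunctions $G\dashv G'\dashv G''$ such that $G''$ is exact. Triples compose: $HG\dashv G'H'\dashv H''G''$.

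For any adjunction $L\dashv R$, write $g\mapsto g^\sharp$ for the bijection $\operatorname{Hom}(Lx,y)\to\operatorname{Hom}(x,Ry)$, and $f\mapsto f^\flat$ for its inverse. If $G$ and $H$ are parallel triples, a natural transformation $t\colon G\to H$ has mates $t'\colon H'\to G'$ and $t''\colon G''\to H''$ [ML, IV.7]. They are defined by
$$
(g\,t)^\sharp=t'g^\sharp,\qquad (t''f)^\flat=f^\flat t'. \tag{2}
$$

**Theorem 3** (cf. [FSS, Theorem 3.18]). *Every triple has a canonical natural isomorphism $\varphi_G\colon G''N\to NG$. These satisfy*

(i) *$\varphi_{\rm id}=\mathrm{id}$ and $\varphi_{HG}=(\varphi_HG)\circ(H''\varphi_G)$;*

(ii) *$(Nt)\circ\varphi_G=\varphi_H\circ(t''N)$ for every $t\colon G\to H$.*

*Proof.* If $p$ is projective then so is $G'p$, because $\operatorname{Hom}(G'p,-)\cong\operatorname{Hom}(p,G''-)$ is exact. The two adjunctions and (D) therefore give
$$
\operatorname{Hom}(p,G''Nm)\cong\operatorname{Hom}(G'p,Nm)\cong\operatorname{Hom}(m,G'p)^*\cong\operatorname{Hom}(Gm,p)^*\cong\operatorname{Hom}(p,NGm),
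$$
naturally in $p$ and $m$. By (Y), this is composition with a unique natural isomorphism $\varphi_G$. In terms of the pairing,
$$
\langle\varphi_Gf,\,g\rangle=\langle f^\flat,\,g^\sharp\rangle. \tag{3}
$$

(i) Formula (3) gives $\varphi_{\rm id}=\mathrm{id}$. For $f\colon p\to H''G''Nm$ and $g\colon HGm\to p$, it gives
$$
\langle\varphi_H\,H''(\varphi_G)f,\,g\rangle
=\langle\varphi_Gf^\flat,\,g^\sharp\rangle
=\langle f^{\flat\flat},\,g^{\sharp\sharp}\rangle
=\langle\varphi_{HG}f,\,g\rangle .
$$

(ii) For $f\colon p\to G''Nm$ and $g\colon Hm\to p$, formulas (1)–(3) give
$$
\langle N(t)\varphi_Gf,\,g\rangle
=\langle\varphi_Gf,\,gt\rangle
=\langle f^\flat,\,t'g^\sharp\rangle
=\langle f^\flat t',\,g^\sharp\rangle
=\langle\varphi_Ht''f,\,g\rangle .
$$
In both cases these scalars determine the morphisms. ∎

Taking $t=\mathrm{id}$ in (ii) shows that $\varphi_G$ is compatible with any change in the choice of adjoints. Passing to opposite categories gives the corresponding statement for $N^l$ and double left adjoints.

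## 4. Proof of Theorem 1

First let any rigid monoidal category $\mathcal C$ act on $\mathcal M$ from the left by linear functors $L_c=c.(-)$. Denote the constraints by $\mu\colon L_{c\otimes d}\to L_cL_d$ and $\lambda\colon L_{\mathbf 1}\to\mathrm{id}$. The action is a strong monoidal functor, so it carries duals to adjoints:
$$
L_c\dashv L_{{}^\vee c}\dashv L_{{}^{\vee\vee}c}\dashv L_{{}^{\vee\vee\vee}c}.
$$
The third functor has adjoints on both sides and is therefore exact. So the first three form a triple, and Theorem 3 gives isomorphisms
$$
\varphi_{c,m}\colon{}^{\vee\vee}c.Nm\to N(c.m).
$$

In $\mathcal C$, the double dual of a morphism $u$ is by definition its double mate. Likewise, the isomorphisms ${}^{\vee\vee}(c\otimes d)\cong{}^{\vee\vee}c\otimes{}^{\vee\vee}d$ and ${}^{\vee\vee}\mathbf 1\cong\mathbf 1$ are the double mates of identities. Strong monoidal functors preserve mates. Hence the twisted action $c\mapsto L_{{}^{\vee\vee}c}$ sends $u$ to $(L_u)''$ and has constraints $\mu''$ and $\lambda''$.

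Now (ii) with $t=L_u$ says that $\varphi_{c,m}$ is natural in $c$. With $t=\mu$ and $t=\lambda$, and using (i), it says
$$
N(\mu)\circ\varphi_{c\otimes d,m}=\varphi_{c,d.m}\circ({}^{\vee\vee}c.\varphi_{d,m})\circ\mu'',
\qquad
N(\lambda)\circ\varphi_{\mathbf 1,m}=\lambda''.
$$
These are the two axioms of a module functor.

Next take $\mathcal C=\mathcal A\times\mathcal B^{\rm rev}$, the Cartesian product with the tensor product of $\mathcal B$ reversed, acting by $(a,b).m=a.m.b$. A module functor over $\mathcal C$ is a bimodule functor. Indeed, its left and right structures are those at $(a,\mathbf 1)$ and $(\mathbf 1,b)$, and they commute because both composites give the structure at $(a,b)$. Reversing the tensor product exchanges left and right duals, so
$$
{}^{\vee\vee}(a,b)=({}^{\vee\vee}a,\;b^{\vee\vee}).
$$
This proves the theorem for $N^r$.

Finally, apply this result to the action of $\mathcal C^{\rm op}$ on $\mathcal M^{\rm op}$, with arrows reversed and the order of tensor factors kept. Reversing arrows turns $N^r$ into $N^l$ and exchanges left and right duals. This proves the theorem for $N^l$. ∎

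**Remark.** The structure just constructed is the usual one. Let $\psi\colon NGm\to G''Nm$ be the inverse of the isomorphism in [Sh2, §3.1]. By its construction,
$$
\psi\circ\eta_y(\alpha)=\eta_{G'y}(\tilde\alpha)^\sharp
\qquad\text{for }\alpha\in\operatorname{Hom}(Gm,y)^*,
$$
where $\tilde\alpha(g^\sharp)=\alpha(g)$. For projective $y$ this is the chain in the proof of Theorem 3, read backwards. So $\psi=\varphi_G^{-1}$ by (Y).

## 5. The Eilenberg–Watts triangle and the $S^4$ formula

Lemma 2 is a form of the classical argument of Eilenberg [E] and Watts [W], arranged so that it also computes a coend. It therefore gives the other title theorem of [FSS] directly. The left exact half of that theorem goes back to [ENO] and [Sh1].

We use the standard model of the Deligne product [D, §5]:
$$
A\text{-mod}\boxtimes B\text{-mod}=(A\otimes_kB)\text{-mod},\qquad x\boxtimes y=x\otimes_ky .
$$
Vector space duality identifies $(\mathcal X\boxtimes\mathcal Y)^{\rm op}$ with $\mathcal X^{\rm op}\boxtimes\mathcal Y^{\rm op}$. We write $\bar x$ for $x$ regarded as an object of the opposite category, and $\mathrm{Lex}$, $\mathrm{Rex}$ for categories of left and right exact functors.

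**Theorem 4** ([FSS, Theorem 3.2]). *For finite categories $\mathcal X,\mathcal Y$ there are adjoint equivalences*
$$
\mathrm{Lex}(\mathcal X,\mathcal Y)\simeq\mathcal X^{\rm op}\boxtimes\mathcal Y\simeq\mathrm{Rex}(\mathcal X,\mathcal Y)
$$
*given by*
$$
\begin{aligned}
\Phi^l(\bar x\boxtimes y)&=\operatorname{Hom}(x,-)\otimes y,&
\Psi^l(F)&=\textstyle\int^x\bar x\boxtimes F(x),\\
\Phi^r(\bar x\boxtimes y)&=\operatorname{Hom}(-,x)^*\otimes y,&
\Psi^r(G)&=\textstyle\int_x\bar x\boxtimes G(x).
\end{aligned}
$$
*Hence $\Phi^r\Psi^l$ and $\Phi^l\Psi^r$ also form an adjoint equivalence. For $\mathcal X=\mathcal Y$ they send the identity functor to $N^r$ and $N^l$, respectively.*

*Proof.* Identify $\mathcal X^{\rm op}$ with $A\text{-mod}$ and $\mathcal Y$ with $B\text{-mod}$. A left exact functor $\mathcal X\to\mathcal Y$ is then a contravariant functor $V$ from $A\text{-mod}$ to $B\text{-mod}$ that takes cokernels to kernels. For an $(A\otimes B)$-module $Z$, put $\Phi^l(Z)=\operatorname{Hom}_A(-,Z)$. This is left exact in $Z$ and has the stated values on the objects $\bar x\boxtimes y$.

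The algebra $B$ acts on $V$ by natural transformations. So $V(A)$ is an $(A\otimes B)$-module and $\eta$ is $B$-linear. The formulas in Lemma 2(b) show that $f$ is $B$-linear exactly when $\theta$ is. Thus
$$
\operatorname{Hom}_{A\otimes B}(V(A),Z)\cong\operatorname{Nat}(V,\Phi^l(Z)).
$$
The right side is also the set of dinatural families $w\otimes_kV(w)\to Z$, for $w\in A\text{-mod}$. So the coend $\Psi^l(V)$ exists and equals $V(A)$, and $\Psi^l\dashv\Phi^l$.

The counit $\operatorname{Hom}_A(A,Z)\to Z$ is evaluation at $1$, which is invertible. The unit $\eta$ is invertible on projectives by Lemma 2(a). Its source and target both take cokernels to kernels, so projective presentations show that it is invertible everywhere. This proves the left exact half.

Apply that half to $\mathcal X^{\rm op},\mathcal Y^{\rm op}$ and take opposites. Since $\mathrm{Lex}(\mathcal X^{\rm op},\mathcal Y^{\rm op})^{\rm op}=\mathrm{Rex}(\mathcal X,\mathcal Y)$, and the formulas for $\Phi^l,\Psi^l$ become those for $\Phi^r,\Psi^r$, we obtain the right exact half.

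Finally, the functor $Z\mapsto\Phi^l(Z)(m)=\operatorname{Hom}_A(\bar m,Z)$ is right adjoint to $\bar m\otimes_k-$, so it preserves ends. Hence $\Phi^l\Psi^r(\mathrm{id})(m)=\int_x\operatorname{Hom}(x,m)\otimes x=N^l(m)$. The statement for $N^r$ is the opposite one. ∎

**Corollary 5** ([ENO]; [FSS, Lemma 4.11 and Corollary 4.12]). *In a finite tensor or multitensor category, $D=N^l(\mathbf 1)$ is invertible, and $x^{\vee\vee\vee\vee}\cong D\otimes x\otimes D^{-1}$ naturally in $x$.*

*Proof.* Section 4, applied to the regular bimodule category, gives
$$
x^{\vee\vee}\otimes D\cong N^l(x)\cong D\otimes{}^{\vee\vee}x. \tag{4}
$$
In particular $N^l$ is exact. The opposite form of (D) is $\operatorname{Hom}(N^ln,i)\cong\operatorname{Hom}(i,n)^*$ for injective $i$. Its left side is exact in $n$, so every injective is projective. With $E=N^r(\mathbf 1)$ we therefore have
$$
\operatorname{Hom}(N^lE,i)\cong\operatorname{Hom}(i,N^r\mathbf 1)^*\cong\operatorname{Hom}(\mathbf 1,i),
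$$
naturally in injective $i$. The opposite form of (Y) gives $N^lE\cong\mathbf 1$. By (4) with $x=E$, the object $D$ has a left and a right tensor inverse, so it is invertible. Now replace $x$ by $x^{\vee\vee}$ in (4). ∎
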